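\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algnewcommand\Input{\item[\textbf{Input:}]}
\algnewcommand\Output{\item[\textbf{Output:}]}
\usepackage{tikz}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{frontmatter}

\title{How Many Sweeps Are Needed To Find a Pseudoperipheral Vertex?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Run a breadth-first search in a connected graph, restart it from a farthest vertex, and continue as long as the depth increases.
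This is the George--Liu algorithm, the usual way to choose the first vertex of a Cuthill--McKee ordering. It ends on two vertices each of which is farthest from the other, and such vertices are called pseudoperipheral.
In 1984, Pachl showed that the algorithm can need $\Omega(\sqrt n)$ searches on a graph with $n$ vertices and $m$ edges, and left open whether this is its worst case. He also gave another algorithm, running in time $O(m\sqrt n)$.
We answer his question negatively: $\Omega(n/\log n)$ searches can be needed, on planar graphs of maximum degree three and however ties are broken.
We then improve his upper bound, by finding a pseudoperipheral vertex of any graph with $O((n\log n)^{1/3})$ searches and in time $O(m(n\log n)^{1/3})$, both in expectation.
Finally, we prove that for algorithms which see the graph only through such searches, the exponent $1/3$ is optimal, and the optimal exponent without randomization is $1/2$.
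\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A \emph{breadth-first search} (BFS) from a vertex $v$ divides a connected graph into levels, according to the distance to $v$.
The index of the last level is the \emph{eccentricity} of $v$.
Several classical methods for ordering a sparse matrix, such as the reverse Cuthill--McKee method, are built on these levels. They tend to work better when the levels are many and small, so one wants to start from a vertex of large eccentricity.

The largest eccentricity is the diameter, and it is expensive to compute: under the Strong Exponential Time Hypothesis this takes essentially quadratic time, even in sparse graphs~\cite{RV13}.
One therefore settles for a local optimum.
Two vertices are \emph{mutually distant} if each is a farthest vertex from the other, and a vertex is \emph{pseudoperipheral} if it belongs to such a pair.
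The standard way of finding one goes back to Gibbs, Poole and Stockmeyer~\cite{GPS76}, and took its present form with George and Liu~\cite{GL79}.
It performs a sequence of searches, or \emph{sweeps}, each starting from a vertex in the last level of the previous one, and stops when the eccentricity no longer grows.
It is still the usual first step of the reverse Cuthill--McKee method~\cite{AJBN17,HLZ24}.

Mutually distant pairs are also used to approximate the diameter and the centre of a network.
In $\delta$-hyperbolic graphs, the same iteration stops after $O(\delta+1)$ sweeps~\cite{EKS16}, and on the $33$ graphs tested in~\cite{CDHVA18} it never took more than four.
George and Liu~\cite{GL81} asked whether its running time can be worse than linear. Pachl answered with the following theorem.

\begin{theorem}\cite{Pachl84}\label{thm:pachl}
On graphs with $n$ vertices and $m$ edges, the worst-case running time of the George--Liu algorithm is $\Omega(m\sqrt n)$. There is another algorithm that finds a pseudoperipheral vertex in time $O(m\sqrt n)$.
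\end{theorem}

Pachl pointed out that no matching upper bound was known for the George--Liu algorithm itself. His theorem thus leaves two questions:
\begin{enumerate}[(i)]
\item Does the George--Liu algorithm always stop after $O(\sqrt n)$ sweeps?
\item Can a pseudoperipheral vertex be found with substantially fewer than $\sqrt n$ sweeps?
\end{enumerate}
To our knowledge, neither has been answered since.
An additive approximation of the diameter within $k$ can be completed into a mutually distant pair by $O(k)$ sweeps, but the approximation of~\cite{RV13} costs about $n/k$ sweeps, which gives $\sqrt n$ again.
The approximate distances of Dor, Halperin and Zwick~\cite{DHZ00} give in the same way a bound of $n^2\log^{O(1)}n$ on the time. This helps for dense graphs only.

We answer both questions.
The answer to (i) is no. We construct planar graphs of maximum degree three on which the George--Liu algorithm makes $\Omega(n/\log n)$ sweeps, and $O(n)$ is a trivial upper bound.
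The answer to (ii) is yes. We give a randomized algorithm that is always correct, makes $O((n\log n)^{1/3})$ sweeps in expectation, and runs in expected time $O(m(n\log n)^{1/3})$.
For sparse graphs this lowers the time from $O(n^{3/2})$ to $O(n^{4/3}\log^{1/3}n)$.
We then show that an algorithm which sees the graph only through sweeps needs $\Omega(n^{1/3}/\log n)$ of them, and $\Omega(\sqrt{n/\log n})$ if it is deterministic.
Up to logarithmic factors, the worst-case number of sweeps is therefore $n$ for the George--Liu algorithm, $n^{1/2}$ for the best deterministic algorithm, and $n^{1/3}$ for the best randomized one.

After fixing our notation, we treat question (i) in Section~\ref{sec:GL}, where we also introduce the gadget behind all our lower bounds.
Section~\ref{sec:tools} collects the facts on random samples and on balls that our algorithm needs.
Section~\ref{sec:main} is devoted to question (ii), and contains the algorithm and the two lower bounds.
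Section~\ref{sec:conclusion} lists what remains open.

\subsection{Notations}

Graphs are finite, simple, undirected, unweighted and connected. The input graph $G=(V,E)$ has $n\ge2$ vertices and $m$ edges. Logarithms are in base $2$.
We write $d(u,v)$ for the distance in $G$, and $\ecc(v)=\max_u d(u,v)$.
Thus $u$ and $v$ are mutually distant exactly when $d(u,v)=\ecc(u)=\ecc(v)$.
By the triangle inequality, $|\ecc(u)-\ecc(v)|\le d(u,v)$.
The \emph{ball} $B(v,r)$ and the \emph{sphere} $S(v,r)$ are the sets of vertices at distance at most $r$ and exactly $r$ from $v$.
For $X\subseteq V$, we let $\vol(X)$ be the sum of the degrees of the vertices of $X$, and $\diam(X)=\max_{u,v\in X}d(u,v)$, where distances are measured in $G$.

A \emph{sweep} from $v$ returns the distances from $v$ to all vertices, and takes time $O(m)$.
A \emph{sweep algorithm} knows $V$, and learns about $E$ only by making sweeps. These are the one-to-all distance based algorithms of~\cite{DDHV25}.
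Our lower bounds hold even if a sweep from $v$ also returns all the edges that lie on shortest paths from $v$.

\section{Combs and the George--Liu Algorithm}
\label{sec:GL}

The iteration of George and Liu is given in Algorithm~\ref{alg:GL}.
Implementations differ in how they choose $y$, the usual choice being a farthest vertex of minimum degree.

\begin{algorithm}[H]
\caption{George--Liu}\label{alg:GL}
\begin{algorithmic}[1]
\Input A graph $G$ and a start vertex $x$
\Output A mutually distant pair
\State sweep from $x$
\Loop
\State pick a vertex $y$ farthest from $x$, and sweep from $y$
\State \textbf{if} $\ecc(y)=\ecc(x)$ \textbf{then return} $(x,y)$ \textbf{else} $x\gets y$
\EndLoop
\end{algorithmic}
\end{algorithm}

We call one pass through the loop an \emph{ascent step}.
Since $\ecc(y)\ge d(x,y)=\ecc(x)$, an ascent step either returns a mutually distant pair or increases $\ecc(x)$.
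All eccentricities lie between $\diam(V)/2$ and $\diam(V)$, so there are at most $n/2+2$ sweeps.

To come close to this bound, we need a shortest path along which the distance to some other vertex varies slowly, or not at all.
A grid has such paths, but its size is quadratic in their length. The following graph loses only a logarithmic factor.

\begin{definition}[Comb]
Let $K\ge2$ be a power of two, and let $p,q$ be integers with $1\le q\le p\le 2q$.
Take a complete binary tree with root $\rho$ and leaves $v_0,\dots,v_{K-1}$, from left to right.
For each internal node with $2^j$ leaves below it, replace the edge to its left child by a path of length $p2^{j-1}$, and the edge to its right child by a path of length $q2^{j-1}$.
Finally, join $v_i$ to $v_{i+1}$ by a path of length $q$, for $0\le i\le K-2$.
The resulting graph is the \emph{comb} $C(K,p,q)$.
\end{definition}

Each level of the tree contributes $(p+q)K/2$ edges. For fixed $p$ and $q$, the comb therefore has $\frac{p+q}{2}K\log K+O(K)$ vertices.

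\begin{lemma}\label{lem:comb}
In $C(K,p,q)$ we have $d(v_i,v_j)=q|i-j|$ and $d(\rho,v_i)=p(K-1)-(p-q)i$, and the tree path from $\rho$ to $v_i$ is a shortest path.
\end{lemma}
\begin{proof}
Label each node of the binary tree by $q$ times the index of the leftmost leaf below it.
The labels at the ends of each path in the definition differ by at most the length of that path.
Hence $d(v_i,v_j)\ge q|i-j|$, and this is attained by going from leaf to leaf.

Now label each node by its depth in the subdivided tree.
Reading the binary expansion of $i$, we see that $v_i$ has depth $p(K-1)-(p-q)i$.
The depths of consecutive leaves differ by $p-q\le q$.
So again labels differ by at most the length of each path, and no path from $\rho$ to $v_i$ is shorter than the tree path.
\end{proof}

\begin{proposition}\label{prop:GL}
For every power of two $K\ge4$, there is a planar graph of maximum degree three, with $5K\log K+O(K)$ vertices, that contains vertices $x_0,\dots,x_{K-2}$ with the following property.
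For $0\le i\le K-3$, the only vertex farthest from $x_i$ is $x_{i+1}$, and $\ecc(x_i)=6K+1+i$.
\end{proposition}
\begin{proof}
Let $H$ be obtained from $C(K,3,2)$ by attaching at $\rho$ a path of length $3K$, the \emph{handle}. Call its other end $b$, and put $a=v_0$ and $\beta=6K-3$.
Let $m_i$ be the common neighbour of $v_i$ and $v_{i+1}$ (see Figure~\ref{fig:H}).
Give each vertex $y$ of $H$ the \emph{coordinates} $(A(y),B(y))=(d_H(y,a),d_H(y,b))$.
By Lemma~\ref{lem:comb}, $v_i$ has coordinates $(2i,\beta-i)$, and so $m_i$ has coordinates $(2i+1,\beta-i)$.
Any other vertex $y$ lies on a shortest path from some $v_i$ to $b$, say at distance $j$ from $v_i$. Then $A(y)\le 2i+j$ and $B(y)=\beta-i-j$.
It follows that
\begin{equation}\label{eq:line}
A(y)+2B(y)\le 2\beta+1\qquad\text{for every vertex $y$ of $H$.}
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.9,v/.style={circle,draw,fill=black,inner sep=1pt,minimum width=4pt}]
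\node[v,label=below:{$a=v_0$}] (v0) at (0,0) {};
\node[v,label=below:$m_0$] at (1.3,0) {};
\node[v,label=below:$v_1$] (v1) at (2.6,0) {};
\node[v,label=below:$m_1$] at (3.9,0) {};
\node[v,label=below:$v_2$] (v2) at (5.2,0) {};
\node[v,label=below:$m_2$] at (6.5,0) {};
\node[v,label=below:$v_3$] (v3) at (7.8,0) {};
\node[v] (l) at (1.3,1.2) {};
\node[v] (r) at (6.5,1.2) {};
\node[v,label=above:$\rho$] (o) at (3.9,2.5) {};
\node[v,label=above:$b$] (b) at (9.5,2.5) {};
\draw (v0)--(v3);
\draw[dashed] (l)--node[left]{$3$}(v0) (l)--node[right]{$2$}(v1)
 (r)--node[left]{$3$}(v2) (r)--node[right]{$2$}(v3)
 (o)--node[above]{$6$}(l) (o)--node[below]{$4$}(r)
 (o)--node[above]{$12$}(b);
\end{tikzpicture}
\caption{The graph $H$ for $K=4$. Dashed lines are paths of the indicated lengths.}\label{fig:H}
\end{figure}

Take two copies $H_0$ and $H_1$ of $H$, and identify the vertex $a$ of each copy with the vertex $b$ of the other.
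For $0\le i\le K-2$, attach a pendant path of length two at the vertex $m_i$ of $H_{i\bmod 2}$, and call its end $x_i$.
This is our graph $G$. It has the required size and degrees, and it is planar because $H$ can be drawn with $a$ and $b$ on the outer face.

Regard each pendant path as part of the copy it is attached to, so that $x_i$ has coordinates $(2i+3,\beta-i+2)$.
The two shared vertices are at distance $\beta$ in both copies, so neither copy creates a shortcut in the other.
If $y$ is in the copy that does not contain $x_i$, and has coordinates $(A,B)$ there, then
\[
d(x_i,y)=\min\{\,2i+3+B,\ \beta-i+2+A\,\}.
\]
Fix $i\le K-3$. We go through the possible positions of $y$.

\textbf{(i).} If $y=x_j$ with $j-i$ odd, then $d(x_i,y)=\beta+5+\min\{2i-j,2j-i\}$.
This equals $\beta+i+4$ for $j=i+1$. It is smaller for $j>i+1$ because of the first term, and for $j\le i-1$ because of the second.
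The middle vertex of a pendant path is closer to $x_i$ than the end of that path.

\textbf{(ii).} If $y$ is any other vertex of the opposite copy, we bound the minimum by a weighted average and use~\eqref{eq:line}:
\[
d(x_i,y)\le\tfrac23(2i+3+B)+\tfrac13(\beta-i+2+A)\le\beta+i+3 .
\]

\textbf{(iii).} Let $y$ be in the same copy as $x_i$. If $y$ is on the handle, then $d(x_i,y)\le d(x_i,b)=\beta-i+2$.
Otherwise $x_i$ and $y$ are both within distance $3K-1$ of $\rho$, and $d(x_i,y)\le\beta+1$.

So $x_{i+1}$ is the only farthest vertex, at distance $\beta+i+4=6K+1+i$.
\end{proof}

This answers question (i).

\begin{corollary}\label{cor:GL}
For infinitely many $n$, there is a planar graph with $n$ vertices and maximum degree three, and a start vertex, for which Algorithm~\ref{alg:GL} makes at least $(\frac15-o(1))\,n/\log n$ sweeps, however ties are broken.
\end{corollary}
\begin{proof}
Started at $x_0$, the algorithm has no choice but to sweep from $x_0,x_1,\dots,x_{K-2}$.
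\end{proof}

On these graphs the running time is $\Omega(n^2/\log n)$, which is within a logarithmic factor of making a sweep from every vertex.
A random start does not help in general. If we add $n$ new leaves to the neighbour of $x_0$, then more than half of the vertices behave like $x_0$.

\section{Random Samples and Boundaries of Balls}
\label{sec:tools}

Our algorithm starts from the best vertex of a random sample, as in Aldous's method for local search~\cite{Aldous83}.
The following lemma says that few vertices can do better.

\begin{lemma}\label{lem:sample}
Let $\mu$ be a probability distribution on $V$, and let $\theta$ be the largest eccentricity among $s$ independent samples from $\mu$.
Then the expected value of $\mu(\{v:\ecc(v)>\theta\})$ is at most $1/(s+1)$.
\end{lemma}
\begin{proof}
This expectation is the probability that, among $s+1$ independent samples, the last has strictly larger eccentricity than all the others. By symmetry it is at most $1/(s+1)$.
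\end{proof}

Followed by ascent steps alone, such a sample gives a bound of $s+n/s$ sweeps, which is again $\sqrt n$.
To do better, we will get past a whole ball of vertices of large eccentricity by sweeping only from its boundary.
Small boundaries are obtained by the classical ball-growing argument (see~\cite{Awerbuch85}).
For the rest of this section, fix an integer $R\ge1$, and put
\[
L=R(1+\lceil\log n\rceil).
\]

\begin{lemma}\label{lem:radius}
Let $U\subseteq V$ and $w\in V\setminus U$. There is an integer $r$ with $R\le r\le L$ such that $|S(w,r)\setminus U|\le|B(w,r-1)\setminus U|/R$.
\end{lemma}
\begin{proof}
Let $b_r=|B(w,r)\setminus U|$, so that $b_{R-1}\ge1$.
If the statement fails, then $b_r>(1+1/R)\,b_{r-1}$ for all $R\le r\le L$.
As $(1+1/R)^R\ge2$, this gives $b_L>2^{\lceil\log n\rceil}\ge n$, which is impossible.
\end{proof}

\begin{definition}[Absorption]
We maintain two sets $Z\subseteq U\subseteq V$, both initially empty. To \emph{absorb} a vertex $w\notin U$ is to do the following:
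\begin{itemize}
\item sweep from $w$, and choose $r$ as in Lemma~\ref{lem:radius};
\item add the vertices of $S(w,r)\setminus U$ to $Z$, and sweep from each of them;
\item add $B(w,r)$ to $U$.
\end{itemize}
The absorbed vertices are called \emph{centres}.
\end{definition}

The next three lemmas hold after any sequence of absorptions.

\begin{lemma}\label{lem:size}
We have $|Z|\le|U|/R$. If every centre has eccentricity at least $R$, then there are at most $2|U|/R$ centres.
\end{lemma}
\begin{proof}
By the choice of $r$, each absorption adds at least $R$ times as many vertices to $U$ as to $Z$.
Each centre lies outside the balls of the earlier ones, so any two centres are at distance more than $R$.
The balls of radius $\lfloor R/2\rfloor$ around the centres are thus disjoint subsets of $U$.
Each has more than $R/2$ vertices, since it contains the beginning of a shortest path of length $R$.
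\end{proof}

\begin{lemma}\label{lem:separator}
The set $Z$ contains every vertex of $U$ that has a neighbour outside $U$. It also meets every path whose ends are in $U$ and at distance more than $2L$.
\end{lemma}
\begin{proof}
Let $P$ be a path that meets $U$, and let $B(w,r)$ be the earliest absorbed ball that it meets.
Suppose that $P$ is not contained in this ball. Then $P$ has a vertex in $S(w,r)$. This vertex is in no earlier ball, so it was added to $Z$.
The supposition holds for an edge with exactly one end in $U$. It also holds for a path whose ends are at distance more than $2L\ge2r$.
\end{proof}

As a consequence, the diameter of $U$ costs no further sweep.

\begin{lemma}\label{lem:diamU}
\begin{enumerate}[(a)]
\item If $\diam(U)>4L$, then the pairs of vertices of $U$ at distance $\diam(U)$ are determined by the sweeps made during the absorptions.
\item Given the adjacency lists of $G$, such a pair can be maintained throughout the absorptions in additional time $O(|U|\vol(U)\log n)$, where $U$ is the final set.
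\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $u,v\in U$, let $d^*(u,v)$ be the minimum of $d(u,z)+d(z,v)$ over all $z$ that are centres or belong to $Z$. These numbers are known from the sweeps.
If $d(u,v)>2L$, then $d^*(u,v)=d(u,v)$ by Lemma~\ref{lem:separator}.
Otherwise, if $w$ is a centre whose ball contains $u$, then $d^*(u,v)\le2d(u,w)+d(u,v)\le4L$.
So the pairs that maximize $d^*$ are those that maximize $d$.

(b) After each absorption, and for each vertex $u$ that it added to $U$, run Dijkstra's algorithm in the induced subgraph $G[U]$.
As initial labels, use $0$ at $u$ and the known value $d(u,z)$ at each $z\in Z$.
Every label is the length of a walk from $u$ in $G$.
Conversely, consider a shortest path of $G$ from $u$ to some $v\in U$.
Either it lies in $U$, or its longest final segment inside $U$ starts at a vertex with a neighbour outside $U$. Such a vertex is in $Z$ by Lemma~\ref{lem:separator}.
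In both cases $v$ receives the label $d(u,v)$.
Every pair of vertices of $U$ is examined when the later of the two is added, and we keep the best pair seen.
There are $|U|$ runs, each taking time $O(\vol(U)\log n)$.
\end{proof}

\section{Optimal Numbers of Sweeps}
\label{sec:main}

We now turn to question (ii). We first give the algorithm.
We then encode local search on a graph of bounded degree into our problem, and derive from this the randomized and the deterministic lower bound.

\subsection{An algorithm for arbitrary graphs}

\begin{theorem}\label{thm:upper}
There is a randomized algorithm that always returns a mutually distant pair, and runs in expected time $O(m(n\log n)^{1/3})$.
There is also a randomized sweep algorithm that always returns such a pair, and makes $O((n\log n)^{1/3})$ sweeps in expectation.
\end{theorem}

Both statements are proved with Algorithm~\ref{alg:main}. Its parameters are
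\[
s=\lceil(n\log n)^{1/3}\rceil,\qquad R=\lceil s/\log n\rceil,\qquad L=R(1+\lceil\log n\rceil),
\]
so that $L=O(s)$ and $n/(sR)\le n\log n/s^2\le s$.
Line~\ref{l:degree} serves only to bound the running time, and the sweep algorithm omits it.

\begin{algorithm}[H]
\caption{Sample, ascend, absorb}\label{alg:main}
\begin{algorithmic}[1]
\Input A graph $G$
\Output A mutually distant pair
\State draw $s$ independent uniform vertices\label{l:uniform}
\State draw $s$ more independent vertices, with probability proportional to degree\label{l:degree}
\State sweep from all of them, and let $x$ be one of largest eccentricity $\theta$
\State make $4L$ ascent steps from $x$, returning if one of them does\label{l:ascend}
\State let $y$ be farthest from the current $x$; absorb $x$, then absorb $y$\label{l:first}
\Loop
\State pick $u,v\in U$ with $d(u,v)=\diam(U)$, and sweep from both\label{l:diam}
\State \textbf{if} $\ecc(u)=\ecc(v)=d(u,v)$ \textbf{then return} $(u,v)$
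\State absorb a vertex $w$ with $\max\{d(u,w),d(v,w)\}>d(u,v)$\label{l:new}
\EndLoop
\end{algorithmic}
\end{algorithm}

The ascent steps of line~\ref{l:ascend} create a margin, which keeps all the absorbed balls above the sample.

\begin{lemma}\label{lem:margin}
Algorithm~\ref{alg:main} absorbs only vertices outside $U$, and it terminates. After line~\ref{l:first} we have $\diam(U)>4L$. Every centre has eccentricity at least $\theta+4L$, and every vertex of $U$ has eccentricity greater than $\theta$.
\end{lemma}
\begin{proof}
If line~\ref{l:first} is reached, then $d(x,y)=\ecc(x)\ge\theta+4L>4L$.
So $y$ is outside the ball of $x$, both have eccentricity at least $\theta+4L$, and from then on $\diam(U)\ge\theta+4L$.
The vertex $w$ of line~\ref{l:new} is at distance more than $\diam(U)$ from a vertex of $U$. Hence $w\notin U$ and $\ecc(w)>\theta+4L$.
In particular $U$ grows at each pass through the loop, and the algorithm terminates.
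Finally, a vertex of $U$ is within distance $L$ of a centre, so its eccentricity is at least $\theta+3L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The returned pair has been checked to be mutually distant.
By Lemmas~\ref{lem:diamU}(a) and~\ref{lem:margin}, line~\ref{l:diam} can be carried out by a sweep algorithm.

Let $X$ be the set of vertices whose eccentricity exceeds that of every vertex drawn in line~\ref{l:uniform}. Define $Y$ in the same way from line~\ref{l:degree}.
The sets $X$ and $Y$ are independent, and Lemma~\ref{lem:sample} gives
\[
\mathbb E|X|\le n/s,\qquad \mathbb E\vol(Y)\le 2m/s .
\]
By Lemma~\ref{lem:margin}, the final set $U$ is contained in $X$, and also in $Y$ if line~\ref{l:degree} is executed. (We take $U=\emptyset$ if the algorithm returns in line~\ref{l:ascend}.)

Let $k$ be the number of centres. The loop is entered at most $k$ times, so by Lemma~\ref{lem:size} the number of sweeps is at most
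\[
2s+4L+(k+|Z|)+2k\ \le\ 2s+4L+7|X|/R .
\]
Its expectation is at most $2s+4L+7n/(sR)=O(s)$.

Apart from the choice of the pair in line~\ref{l:diam}, the algorithm spends time $O(m)$ per sweep.
By Lemma~\ref{lem:diamU}(b), these choices take total time $O(|X|\vol(Y)\log n)$.
By independence, the expectation of this is $O(mn\log n/s^2)=O(ms)$.
\end{proof}

\subsection{From local search to sweeps}

Let $\Gamma$ be a graph, whose vertices we call \emph{nodes}, and let $\omega$ be a weight function on its edges.
An edge is a \emph{peak} if no edge sharing a node with it has larger weight.
A \emph{probe} at a node $u$ returns the weights of the edges at $u$.

We want to store $\omega$ in the distances of a graph in such a way that a sweep reveals no more than a probe. The difficulty is that one sweep returns $n$ distances.
We therefore store each weight in a single edge, placed so that its two ends are equidistant from all vertices except those nearby.
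The hubs used below play the role of the coordinates in the reduction of~\cite{RV13}.

\begin{proposition}\label{prop:reduction}
Let $\Gamma$ have $N\ge2$ nodes and maximum degree at most four, and let $\ell\ge3$ be such that $\ell+1$ is a power of two.
There are graphs $G_\omega$, one for each $\omega:E(\Gamma)\to\{1,\dots,\ell\}$, with the following properties.
They have a common vertex set of size $n=O(N\ell\log(N\ell))$, which contains a distinct vertex $t_u$ for each node $u$, and they have $O(n)$ edges. Moreover:
\begin{enumerate}[(a)]
\item every pseudoperipheral vertex of $G_\omega$ is some $t_u$, where $u$ is an end of a peak;
\item for every vertex $z$ there is a node $u$, not depending on $\omega$, such that a probe at $u$ determines the distances from $z$ and the edges on shortest paths from $z$.
\end{enumerate}
\end{proposition}
\begin{proof}
There is a family $\mathcal I$ of $O(\log N)$ independent sets of $\Gamma$ such that any two distinct nonadjacent nodes lie in a common member; this is a case of a bound of Alon~\cite{Alon86}.
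Indeed, select each node with probability $1/2$, and keep the selected nodes that have no selected neighbour.
Two given nonadjacent nodes are both kept with probability at least $2^{-10}$, so $O(\log N)$ independent trials suffice by a union bound.

The graph $G_\omega$ is built around a vertex $c$.
\begin{itemize}
\item For each $I\in\mathcal I$ there is a \emph{hub}, joined to $c$ by a path of length $\ell$.
\item For each edge $e$ of $\Gamma$ there is a copy $C_e$ of the comb $C(\ell+1,1,1)$, with root $c$ and leaves $v^e_0,\dots,v^e_\ell$.
If $\omega(e)<\ell$, we add to it the edge $v^e_0v^e_{\ell+1-\omega(e)}$, called the \emph{chord} of $e$.
\item For each node $u$ there is a \emph{port} $p_u$. It is joined by paths of length $\ell$, its \emph{legs}, to the hubs of all the sets $I\ni u$.
For each edge $e=uv$, there is also a leg from $p_u$ to $v^e_0$ and a leg from $p_v$ to $v^e_\ell$, the order of $u$ and $v$ being fixed in advance.
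\item At each port $p_u$ there is a pendant path of length $\tau=4\ell+1$, its \emph{tail}, which ends at the \emph{tip} $t_u$.
\end{itemize}
Only the chords depend on $\omega$.
There are at most $2N$ combs and $O(N\log N)$ legs, which gives the bound on $n$. Every edge has an end of degree at most five, so there are $O(n)$ edges.

We call the end of a leg other than its port a \emph{foot}. The \emph{spider} of $u$ consists of $p_u$, its tail, and its legs without their feet.
By Lemma~\ref{lem:comb}, in the absence of chords all leaves and hubs are at distance $\ell$ from $c$. Since a chord joins two leaves, this remains true in $G_\omega$.
So feet are at distance $\ell$ from $c$, ports are at distance $2\ell$, and every vertex off the tails is at distance at most $2\ell$.
Lemma~\ref{lem:comb} also shows that in $C_e$ with its chord, the distance from $v^e_0$ to $v^e_\ell$ is $\omega(e)$.

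\medskip
\noindent\textbf{Claim 1.} For $u\ne v$, the distance $d(p_u,p_v)$ is $2\ell+\omega(uv)$ if $uv\in E(\Gamma)$, and $2\ell$ otherwise.

\medskip
Paths of these lengths exist, through $C_{uv}$ or through a common hub.
Any path from $p_u$ to $p_v$ consists of a leg, a middle part joining two feet, and another leg. This settles the nonadjacent case.
Let $uv\in E(\Gamma)$. If the middle part visits $c$ or a port, its length is at least $2\ell>\omega(uv)$.
Otherwise it uses no leg and avoids $c$, so it is a single hub or it lies in a single comb.
No hub has legs to both $p_u$ and $p_v$, as the members of $\mathcal I$ are independent, and the only comb that does is $C_{uv}$.
The middle part thus has length at least $\omega(uv)$, which proves the claim.

\medskip
Any two vertices off the tails, ports included, are within distance $4\ell<\tau$ of each other. It follows that every vertex farthest from a given vertex $z$ is a tip. This is clear if $z$ is off the tails. If $z$ is on a tail, then any other tip is farther from $z$ than all vertices off the tails and all vertices of that tail.
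Hence a mutually distant pair consists of two tips $t_u$ and $t_v$, and $d(t_u,t_v)=2\tau+d(p_u,p_v)$.
Every node has an incident edge and all weights are positive. By Claim~1, $uv$ must then be an edge of largest weight both at $u$ and at $v$. This proves (a).

For (b), say that an edge $e=uv$ of $\Gamma$ is \emph{remote} from $z$ if $z$ is neither in $C_e-c$ nor in the spider of $u$ or of $v$.

\medskip
\noindent\textbf{Claim 2.} If $e$ is remote from $z$, then $d(z,y)=d(z,c)+\ell$ for every leaf $y$ of $C_e$.

\medskip
The right-hand side is an upper bound, and there is equality if a shortest path from $z$ to $y$ contains $c$.
Otherwise such a path enters $C_e$ by traversing a whole leg, say from $p_u$, and $d(z,y)\ge d(z,p_u)+\ell$.
Since $z$ is outside the spider of $u$, a shortest path from $z$ to $p_u$ ends with a whole leg, starting at some foot $f$.
So $d(z,p_u)=d(z,f)+\ell=d(z,f)+d(f,c)\ge d(z,c)$, which proves the claim.

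\medskip
By Claim~2, the chord of a remote edge joins two vertices at the same distance from $z$, and so lies on no shortest path from $z$.
Deleting all these chords therefore changes neither the distances nor the shortest paths from $z$.
The graph that remains depends only on the weights of the edges that are not remote.
These are the edges at $u$ if $z$ is in the spider of $u$, and the single edge $e$ if $z$ is in $C_e-c$. In all other cases there are none. This proves (b).
\end{proof}

Consider a sweep algorithm run on $G_\omega$. We simulate each sweep by a probe, and add a last probe at $u$ if the output is $t_u$ (and at any node if the output is not a tip).
In this way $q-1$ sweeps become $q$ probes, and if the output is correct then \emph{the last probe is at an end of a peak}.

The weights we use hide a path in $\Gamma$, as is usual in lower bounds for local search~\cite{Aldous83,Aaronson06}.
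Fix a node $y_0$, let $\delta(u)$ be the distance from $y_0$ to $u$ in $\Gamma$, and put $D=1+\max_u\delta(u)$.
For a path $\pi=y_0y_1\dots y_M$ of $\Gamma$, define
\[
\omega_\pi(uv)=
\begin{cases}
D+i&\text{if $uv=y_{i-1}y_i$,}\\
D-\min\{\delta(u),\delta(v)\}&\text{if $uv$ is not an edge of $\pi$.}
\end{cases}
\]
These weights lie in $\{1,\dots,D+M\}$. Extending $\pi$ changes only the weights of the new edges.

\begin{lemma}\label{lem:peak}
If $M\ge1$, the only peak of $\omega_\pi$ is the last edge of $\pi$.
\end{lemma}
\begin{proof}
Any other edge of $\pi$ is lighter than the next one.
Let $uv$ be an edge not in $\pi$, with $\delta(u)\le\delta(v)$.
If $u=y_0$, then $y_0y_1$ is heavier. Otherwise, an edge from $u$ to a node closer to $y_0$ is heavier, whether or not it is in $\pi$.
\end{proof}

\subsection{Randomized algorithms}

The exponent in Theorem~\ref{thm:upper} cannot be improved by any sweep algorithm.

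\begin{theorem}\label{thm:rand}
For infinitely many $n$, a randomized sweep algorithm that finds a pseudoperipheral vertex with probability at least $2/3$ in every graph with $n$ vertices and $O(n)$ edges must make $\Omega(n^{1/3}/\log n)$ sweeps in the worst case.
\end{theorem}
\begin{proof}
Let $b\ge2$, $T=2^b$ and $M=bT$.
The nodes of $\Gamma$ are the pairs $(i,\sigma)$ with $0\le i\le M$ and $\sigma\in\{0,1\}^b$, and $i$ is called the \emph{layer}.
For $i<M$, the node $(i,\sigma_1\dots\sigma_b)$ is adjacent to $(i+1,\sigma_2\dots\sigma_b0)$ and $(i+1,\sigma_2\dots\sigma_b1)$.
The maximum degree is four.
Let $y_0=(0,0\dots0)$. A node in layer $i\ge b$ is at distance $i$ from $y_0$, and a node in an earlier layer is at distance at most $2b$. So $\Gamma$ is connected and $D\le M+1$.

Let $\pi=y_0\dots y_M$ be the random path that moves up one layer at each step, appending an independent uniform bit.
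Apply Proposition~\ref{prop:reduction} with the least admissible $\ell\ge2M+1$.
Then $N=O(bT^2)$ and $\ell=O(bT)$, so $n=O(b^3T^3)$. As $n\ge T$, we get $T=\Omega(n^{1/3}/\log n)$.

It remains to show that if an algorithm makes $q\le T/2$ probes to $\omega_\pi$, then its last probe is at $y_{M-1}$ or $y_M$ with probability at most $1/2$.
By fixing its random choices, we may assume that it is deterministic.
Put $\pi_j=y_0\dots y_{jb}$, and consider an imaginary run in which the $j$-th probe $u_j$ is answered according to $\omega_{\pi_j}$.
In this run, $u_j$ is determined by $\pi_{j-1}$.
Call the probe \emph{lucky} if $u_j=y_i$ for some $i\ge jb$.
For such an $i$, the node $y_i$ is uniform in its layer even when $\pi_{j-1}$ is given, since its $b$ bits are all chosen later.
So each probe is lucky with probability at most $1/T$, and with probability at least $1/2$ none is.

Suppose that none is. The functions $\omega_\pi$ and $\omega_{\pi_j}$ differ only on edges between nodes $y_i$ with $i\ge jb$, so they agree at $u_j$. Hence the real run coincides with the imaginary one.
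Its last probe is not lucky and $qb\le M-1$, so it is at neither $y_{M-1}$ nor $y_M$. By Lemma~\ref{lem:peak}, the algorithm fails.
\end{proof}

By Markov's inequality, the same bound holds for the expected number of sweeps of an algorithm that is always correct.

\subsection{Deterministic algorithms}

Without randomization, the exponent of Theorem~\ref{thm:pachl} is the right one for sweep algorithms.
The upper bound below is Pachl's, and we include a proof to show that it holds in this model.
The lower bound uses the separator adversary of Llewellyn, Tovey and Trick~\cite{LTT89}.

\begin{theorem}\label{thm:det}
A deterministic sweep algorithm can find a pseudoperipheral vertex with $O(\sqrt n)$ sweeps.
For infinitely many $n$, every such algorithm makes $\Omega(\sqrt{n/\log n})$ sweeps on some graph with $n$ vertices and $O(n)$ edges.
\end{theorem}
\begin{proof}
Let $r=\lceil\sqrt n\rceil$. As long as some vertex is at distance more than $r$ from all previous sources, sweep from it.
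As in Lemma~\ref{lem:size}, there are $O(n/r)$ sources.
One of them has eccentricity at least $\diam(V)-r$, and from it Algorithm~\ref{alg:GL} stops within $r+1$ ascent steps.

For the lower bound, let $\Gamma$ be a cubic expander on $N$ nodes.
That is, for an absolute constant $0<\varepsilon\le1$, every set $X$ of at most $N/2$ nodes has at least $\varepsilon|X|$ neighbours outside $X$. Such graphs exist for infinitely many $N$ (see~\cite{HLW06}).
Deleting fewer than $\varepsilon N/4$ nodes leaves a component with more than $N/2$ nodes.
Indeed, otherwise some union of components would have between $N/4$ and $N/2$ nodes, and all its neighbours would have been deleted.

Apply Proposition~\ref{prop:reduction} with the least admissible $\ell\ge2N$, which is large enough for every $\omega_\pi$.
Then $n=O(N^2\log N)$, so $N=\Omega(\sqrt{n/\log n})$.
It suffices to defeat an algorithm that makes $q<\varepsilon N/4$ probes $u_1,\dots,u_q$.

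Let $A_j$ be the component of $\Gamma-\{u_1,\dots,u_j\}$ with more than $N/2$ nodes, so that $V(\Gamma)=A_0\supseteq A_1\supseteq\cdots$.
We maintain a path $\pi_j$ from $y_0$ whose last node is its only node in $A_j$, starting with $\pi_0=y_0$.
When $u_j$ is probed, we extend $\pi_{j-1}$ inside $A_{j-1}$ until it first reaches $A_j$, and we answer according to $\omega_{\pi_j}$.
After the last probe, we extend $\pi_q$ by one edge inside $A_q$, and call the result $\pi$.

The edges added after step $j$ lie inside $A_j$, which does not contain $u_j$. So all our answers agree with $\omega_\pi$.
By Lemma~\ref{lem:peak} the only peak lies inside $A_q$, and $u_q$ is not one of its ends.
\end{proof}

\section{Conclusion \& Perspectives}
\label{sec:conclusion}

We have determined, up to logarithmic factors, the worst-case number of sweeps of the George--Liu algorithm, and the number of sweeps needed to find a pseudoperipheral vertex with and without randomization.
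The logarithmic gaps remain open. For the George--Liu algorithm, the loss comes from the size of a comb, and we do not know whether it is necessary.

\begin{question}
Does Algorithm~\ref{alg:GL} always stop after $O(n/\log n)$ sweeps?
\end{question}

\noindent\emph{Beyond sweeps:}
Theorems~\ref{thm:rand} and~\ref{thm:det} say nothing about algorithms that read the adjacency lists.
For instance, when $m$ is much larger than $n^{5/3}$, the bound $n^2\log^{O(1)}n$ obtained from~\cite{DHZ00} is better than that of Theorem~\ref{thm:upper}.
For sparse graphs, we know neither a near-linear algorithm nor a deterministic algorithm with exponent smaller than $3/2$.

\medskip
\noindent\emph{A stronger notion:}
Some authors call $v$ pseudoperipheral only if \emph{every} vertex farthest from $v$ has the same eccentricity as $v$.
Such a vertex is also pseudoperipheral in our sense, so Theorems~\ref{thm:rand} and~\ref{thm:det} give lower bounds for finding one.
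The last levels in Proposition~\ref{prop:GL} are single vertices, so Corollary~\ref{cor:GL} also applies to the procedure of~\cite{GPS76}, which tries all the vertices of the last level.
Algorithm~\ref{alg:main}, like Algorithm~\ref{alg:GL}, guarantees only a mutually distant pair.

\end{document}
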